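# Self-similarity of nilpotent groups and of solvable groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu characterised the finitely generated torsion-free nilpotent groups that have a faithful transitive self-similar action. We extend his theorem to all finitely generated solvable subgroups of $GL_n(\mathbb Q)$ with connected algebraic hull. We then drop transitivity and characterise the self-similar groups among all finitely generated virtually solvable subgroups of $GL_n(\mathbb Q)$. The second criterion is new even for nilpotent groups, and it is necessarily arithmetic: deciding whether a nilpotent group of class 3 is self-similar is equivalent to Hilbert's tenth problem over $\mathbb Q$.

## 1. Introduction

Let $X$ be a finite alphabet. An action of $\Gamma$ on $X^\omega$ is *self-similar* if for all $g\in\Gamma$ and $x\in X$ there are $y\in X$ and a *state* $g|_x\in\Gamma$ with $g(xw)=y\,g|_x(w)$ for all $w$. The group is *self-similar* if it has a faithful such action. It is *transitive* self-similar if this action can be chosen transitive on $X$, and *densely* self-similar if it can be chosen transitive on every $X^k$. A finitely generated group is an *automaton group* if the action can be chosen so that each element has finitely many iterated states.

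### Previous results

Let $\Gamma$ be finitely generated torsion-free (FGTF) nilpotent, with rational Malcev algebra $\mathfrak n$. Mathieu [M] proved that the following are equivalent:

- $\Gamma$ is transitive self-similar;
- $\Gamma$ is densely self-similar;
- $\mathfrak n_{\mathbb C}$ has a $\mathbb Z$-grading whose degree-zero part meets the centre trivially.

He also proved that $\Gamma$ has a free self-similar action if and only if some grading has trivial degree-zero part.

For actions that need not be transitive, no criterion seems to have been known. FGTF nilpotent groups of class 2 are self-similar (Berlatto–Sidki [BS]). Groups that are not self-similar are given in [M] and, in class 3, by Berlatto–Santos [BSa].

Beyond the nilpotent case, self-similarity was known for particular solvable families. These include Baumslag–Solitar groups (Bartholdi–Šunić [BŠ]), certain split metabelian groups (Kochloukova–Sidki [KS]) and ascending HNN extensions of the Heisenberg group (Kochloukova [K]).

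### New results

Let $\mathcal S$ be the class of finitely generated virtually solvable groups that embed in some $GL_n(\mathbb Q)$. It contains all virtually polycyclic groups, the groups $BS(1,m)$ and Abels's groups.

Call $\Gamma\in\mathcal S$ *connected* if it is a Zariski dense subgroup of $H(\mathbb Q)$ for a connected solvable $\mathbb Q$-group $H=U\rtimes T$ such that

- the unipotent radical $U$ has dimension equal to the Hirsch length $\operatorname{hl}(\Gamma)$;
- the maximal $\mathbb Q$-torus $T$ acts faithfully on $U$.

The group $H$ is the *hull* of $\Gamma$. It is unique, and every group in $\mathcal S$ has a connected subgroup of finite index (Lemma 1). We fix $T$ and use the following notation.

- $N=\Gamma\cap U$, $F$ is the Zariski closure of $N$, and $D=[H,H]\subset F$.
- $\mathfrak u\supset\mathfrak f\supset\mathfrak d$ are the rational Lie algebras of $U,F,D$.
- $\mathfrak z$ is the space of $H$-fixed vectors in $\mathfrak f$. It is spanned by the logarithm of the centre of $\Gamma$.

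A Lie algebra grading $\mathfrak u_{\mathbb C}=\bigoplus_{j\in\mathbb Z}\mathfrak u_j$ is *admissible* if every $\mathfrak u_j$ is $T$-stable and $\mathfrak u_j\subset\mathfrak f_{\mathbb C}$ for $j\ne0$.

**Theorem A.** *For a connected group $\Gamma\neq1$, the following are equivalent.*

1. *$\Gamma$ is transitive self-similar.*
2. *$\Gamma$ is densely self-similar, on an alphabet whose cardinality has at most two prime divisors.*
3. *There is an admissible grading with $\mathfrak u_0\cap\mathfrak z_{\mathbb C}=0$.*

*Moreover, a group in $\mathcal S$ with a free self-similar action is virtually nilpotent, and it is FGTF nilpotent if it is connected.*

FGTF nilpotent groups are connected, with $T=1$ and $\mathfrak f=\mathfrak u$. All gradings are then admissible, and we recover Mathieu's theorem. As another special case, every group in $\mathcal S$ whose nontrivial conjugacy classes are infinite is transitive self-similar, because a connected subgroup of finite index has $\mathfrak z=0$.

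Self-similarity without transitivity is a commensurability invariant (§2). The next theorem therefore covers all of $\mathcal S$.

A *virtual homomorphism* $\varphi:\Gamma\dashrightarrow R$ is a homomorphism defined on a subgroup of finite index. Between connected groups it induces a linear map $\varphi_*:\mathfrak d_\Gamma\to\mathfrak d_R$. Call $R$ a *virtual retract* of $\Gamma$ if there are $\iota:R\dashrightarrow\Gamma$ and $\rho:\Gamma\dashrightarrow R$ with $\rho\iota=\mathrm{id}$ on a subgroup of finite index.

**Theorem B.** *For a connected group $\Gamma$, the following are equivalent.*

1. *$\Gamma$ is self-similar.*
2. *No nonzero $x\in\mathfrak d$ has a finite orbit under the monoid $\mathcal M=\{f_*\mid f:\Gamma\dashrightarrow\Gamma\}$.*
3. *For each nonzero $x\in\mathfrak z\cap\mathfrak d$ there are a connected virtual retract $R$, a virtual homomorphism $\varphi:\Gamma\dashrightarrow R$, and an admissible grading for $R$ whose degree-zero part does not contain $\varphi_*x$.*

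If $\Gamma$ is nilpotent, a connected virtual retract has a nilpotent hull and so is FGTF nilpotent. The Malcev correspondence then gives a complete answer to the question in the title of [M].

**Corollary.** *An FGTF nilpotent group with Malcev algebra $\mathfrak n$ is self-similar if and only if, for each nonzero central $x\in[\mathfrak n,\mathfrak n]$, there are a retract $\mathfrak r$ of $\mathfrak n$ and a homomorphism $\varphi:\mathfrak n\to\mathfrak r$, both over $\mathbb Q$, and a grading of $\mathfrak r_{\mathbb C}$ with $\varphi(x)\notin\mathfrak r_0$.*

Unlike Mathieu's criterion, this one refers to rational points. That cannot be avoided.

**Theorem C.** *From a finite system $V$ of polynomial equations over $\mathbb Q$ one can compute an FGTF nilpotent group $\Gamma_V$ of class 3 with the following properties.*

- *If $V$ has a rational solution, then $\Gamma_V$ is an automaton group and $\Gamma_V\wr C_2$ is transitive self-similar.*
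- *Otherwise, neither $\Gamma_V$ nor $\Gamma_V\wr C_2$ is self-similar.*

*Conversely, from an FGTF nilpotent group one can compute a polynomial that has a rational zero if and only if the group is self-similar.*

**Theorem D.** *There are two lattices in one simply connected nilpotent Lie group of class 3, with isomorphic profinite completions, such that one is an automaton group and the other is not self-similar.*

Class 3 is optimal by [BS]. The wreath products in Theorem C explain why Theorem A assumes connectedness: without it, even transitive self-similarity depends on rational points.

The recent preprint [O] gives a negative solution of Hilbert's tenth problem over $\mathbb Q$. Granting that result, Theorem C shows that it is undecidable whether an FGTF nilpotent group of class 3 is self-similar, and likewise whether it is an automaton group. Theorems A–D do not depend on [O].

**Example.** Let the two generators of the integral Heisenberg group act on $\mathbb Z^2\oplus\mathbb Z^2$ by $P\oplus1$ and $1\oplus P$, where $P=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For the semidirect product we have $\mathfrak u=\mathbb Q^4\oplus\mathfrak{heis}$ and $\mathfrak f=\mathbb Q^4\oplus\mathfrak z$, where $\mathfrak z$ is the centre of $\mathfrak{heis}=\mathfrak u^T$. An admissible grading is trivial on $\mathfrak{heis}/\mathfrak z$, hence on $\mathfrak z$. So this polycyclic group is not transitive self-similar, although $\mathfrak u$ has a positive grading. It is self-similar by Theorem B, since it retracts onto the Heisenberg group.

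Two ideas are taken from [M]: obtaining gradings from eigenvalues, and obtaining virtual endomorphisms from rational points of tori by means of split primes. The use of hulls to study injective endomorphisms follows Deré [De].

## 2. Preliminaries

### Virtual endomorphisms

The *core* of a family of virtual endomorphisms $f_i:\Gamma_i\to\Gamma$ is the largest normal subgroup $K$ of $\Gamma$ with $K\subset\bigcap\Gamma_i$ and $f_i(K)\subset K$ for all $i$. A finite family defines a self-similar action on the alphabet $X=\bigsqcup\Gamma/\Gamma_i$. Choose coset representatives $t_x$ and put
$$g|_x=f_i(t_{gx}^{-1}\,g\,t_x)\qquad(x\in\Gamma/\Gamma_i).\tag{1}$$
The kernel of this action is the core. Conversely, a faithful self-similar action with $r$ orbits on $X$ gives $r$ virtual endomorphisms with trivial core. See [N, Ch. 2] and [DSS].

For a single $f$, represent the trivial coset $x$ by $1$. Then the domain of $f^k$ is the stabiliser of the word $x^k$.

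A family with trivial core for a subgroup of finite index also has trivial core for $\Gamma$. Conversely, let $(f_i)$ have trivial core for $\Gamma$, and let $\Gamma'$ be normal of finite index. Restrict $f_i$ to $\Gamma'\cap f_i^{-1}(\Gamma')$ and add the conjugations by representatives of $\Gamma/\Gamma'$. This family has trivial core for $\Gamma'$. So self-similarity is a commensurability invariant, and transitive self-similarity passes to overgroups of finite index.

### Standard facts

**(Mal)** Let $W$ be a unipotent $\mathbb Q$-group and $M\subset W(\mathbb Q)$ a Zariski dense subgroup. Then $\operatorname{hl}(M)=\dim W$, and every element of $W(\mathbb Q)$ has a positive power in $M$. Every homomorphism from $M$ to the rational points of a unipotent $\mathbb Q$-group extends uniquely to a $\mathbb Q$-morphism on $W$. See [R, Ch. II].

**(Ad)** Call such an $M$ a *lattice* if it is finitely generated. Taking closures and taking rational points are inverse bijections between lattices and compact open subgroups of $W(\mathbb A_f)$, where $\mathbb A_f$ denotes the finite adeles. The closure of a lattice is its profinite completion. These are strong approximation and the congruence subgroup property for unipotent groups.

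**(Min)** A group in $\mathcal S$ is minimax: it has a finite subnormal series whose factors are finite, infinite cyclic or quasicyclic. The number $\mu$ of infinite factors is an invariant and is additive in extensions. A subgroup has the same $\mu$ exactly when it has finite index. See [LR, Ch. 5].

**(Tor)** A connected linear algebraic $\mathbb Q$-group has a maximal torus defined over $\mathbb Q$, and its rational points are Zariski dense [B, 18.2–18.3].

### Hulls

In a hull, the centraliser of $U$ lies in $U$. Indeed, if $ut$ centralises $U$, then $t$ acts unipotently on $\mathfrak u$, so $t=1$. In particular the centre of $\Gamma$ lies in $N$. It follows that

**(2)** *a nontrivial subgroup $K\subset\Gamma$ normalised by a subgroup $\Gamma'$ of finite index meets $N$ nontrivially.*

For if $K\cap N=1$, then $[K,\Gamma']=1$. As $\Gamma'$ is dense, $K$ is central and so lies in $N$.

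The next lemma is known. It is due to Mostow for polycyclic groups (see [R, Ch. IV]); for finite rank see Arapura–Nori [AN] and Deré–Pengitore [DP]. We include a proof of the form we need.

**Lemma 1.** *Every group in $\mathcal S$ has a torsion-free connected subgroup of finite index. Every isomorphism between connected groups extends to a $\mathbb Q$-isomorphism of their hulls.*

*Proof.* Let $\Lambda$ be a finitely generated dense group of rational points of a connected solvable $\mathbb Q$-group $G$, with unipotent radical $U_G$. The closure $W$ of $\Lambda\cap U_G$ contains $[G,G]$. The finitely generated abelian group $\Lambda/(\Lambda\cap U_G)$ maps densely to the vector factor $U_G/W$ of $G/W$. Hence $\dim U_G\le\operatorname{hl}(\Lambda)$.

A group in $\mathcal S$ has such a subgroup $\Lambda$ of finite index with $\Lambda/(\Lambda\cap U_G)\cong\mathbb Z^r$. Use this quotient to embed $\Lambda$ in $G\times\mathbb G_a^r$. Let $G'$ be the identity component of the closure, and replace $\Lambda$ by $\Lambda\cap G'$. The group $U_{G'}$ contains $W\times0$ and maps onto $\mathbb G_a^r$, so its dimension is $\operatorname{hl}(\Lambda)$. The kernel $C$ of the action of a maximal $\mathbb Q$-torus on $U_{G'}$ is central. Elements of $C\cap\Lambda$ map trivially to $\mathbb G_a^r$, so they are unipotent and therefore trivial. Thus $G'/C$ is a hull of $\Lambda$.

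For the second statement, let $G\subset H_1\times H_2$ be the closure of the graph of the isomorphism. Each projection maps $U_G$ onto $U_i$, and it does so isomorphically by the dimension inequality. The kernel of $G\to H_1$ therefore meets $U_G$ trivially and commutes with it. So this kernel embeds in the centraliser of $U_2$, and is unipotent. Being normal, it lies in $U_G$ and is trivial. By symmetry, both projections are isomorphisms. ∎

If $\varphi:\Gamma'\to R$ is a virtual homomorphism of connected groups, then $[\Gamma',\Gamma']$ is dense in $D$ and maps into $D_R(\mathbb Q)$. So (Mal) defines $\varphi_*$. This map is functorial and is unchanged by restricting $\varphi$ to a subgroup of finite index.

Let $A$ be the $\mathbb Q$-group of automorphisms $a$ of $\mathfrak u$ that commute with $T$ and satisfy $(a-1)\mathfrak u\subset\mathfrak f$. It acts on $H=U\rtimes T$, trivially on $T$ and on $H/F$. Admissible gradings are exactly the complex cocharacters of $A$. The torus $\operatorname{Ad}T$ is central in $A$, so it lies in every maximal torus of $A$.

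## 3. Gradings and virtual endomorphisms

In this section $\Gamma$ is connected. By (Min) and Lemma 1, an injective virtual endomorphism has image of finite index and extends to a $\mathbb Q$-automorphism $\alpha$ of $H$. This automorphism preserves $U$, $F$ and $\mathfrak z$.

**Lemma 2.** *Some positive power $\alpha^k$ is trivial on $H/F$. Moreover, there is an admissible grading with the following property. For every subspace $Y\subset\mathfrak u_{\mathbb C}$ stable under $\alpha$ and $\operatorname{Ad}F$, the dimension of $Y\cap\mathfrak u_0$ equals the number of eigenvalues of $\alpha|_Y$ that are roots of unity, counted with multiplicity.*

*Proof.* The automorphism $\alpha$ permutes the finitely many characters of $H/U$ that occur in the composition factors of $\mathfrak u_{\mathbb C}$. These generate the character group, since $T$ acts faithfully. So some $\alpha^k$ is trivial on $H/U$. For $\gamma$ in a subgroup of finite index we then have $\gamma^{-1}\alpha^k(\gamma)\in\Gamma\cap U\subset F$. By density, $\alpha^k$ is trivial on $H/F$.

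The maximal tori $T$ and $\alpha^k(T)$ of $FT$ are conjugate under $F(\mathbb C)$. So for some $v\in F(\mathbb C)$ the automorphism $\beta=\operatorname{Inn}(v)\circ\alpha^k$ preserves $T$. Being trivial on $H/F$, it fixes $T$ pointwise. Thus $\beta\in A(\mathbb C)$.

The eigenvalues of $\beta$ generate a finitely generated subgroup of $\mathbb C^*$. Choose a homomorphism $w$ from it to $\mathbb Z$ that is nonzero on each eigenvalue of infinite order. Give degree $w(\lambda)$ to the generalised $\lambda$-eigenspace of $\beta$. This is an admissible grading, and its degree-zero part corresponds to the roots of unity.

Finally, $Y$ is $\beta$-stable, and $F$ acts trivially on the successive quotients of $Y\supset[\mathfrak f,Y]\supset\cdots$. So $\beta$ and $\alpha^k$ have the same eigenvalues on $Y$. ∎

For the opposite direction we need a local description of $N$. Let $N_\ell$ be its closure in $F(\mathbb Q_\ell)$, and fix an additive lattice $\Lambda\subset\mathfrak f$. Then:

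- **(L1)** $N_\ell$ is open, and $N=\{x\in F(\mathbb Q)\mid x\in N_\ell\text{ for all primes }\ell\}$.
- **(L2)** $N$ is dense in $N_p\times N_q$ for distinct primes $p,q$.
- **(L3)** $\log N_\ell=\Lambda\otimes\mathbb Z_\ell$ for all $\ell$ outside a finite set $\Sigma_\Gamma$.

Indeed, $N$ contains a lattice of $F$. By (Ad), its adelic closure $\overline N$ is open and $N=F(\mathbb Q)\cap\overline N$. A closed subgroup of $F(\mathbb A_f)$ is stable under $x\mapsto\exp(t\log x)$ for $t\in\widehat{\mathbb Z}$, so it contains the local components of its elements. Hence $\overline N$ is the restricted product of the $N_\ell$, which gives (L1) and (L2). Property (L3) holds because $\overline N$ is open and $\Gamma\subset GL_n(\mathbb Z[1/m])$ for some $m$, in any faithful $\mathbb Q$-representation of $H$.

**Proposition 3.** *Let $S\subset A$ be a $\mathbb Q$-torus and $\Sigma$ a finite set of primes. There are primes $p,q\notin\Sigma$, an element $h\in S(\mathbb Q)$ and an integer $d=p^aq^b$ with the following properties.*

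*(a) For every $k$, the subgroup $\Gamma_k=\bigcap_{j=0}^kh^{-j}(\Gamma)$ has index $d^k$ in $\Gamma$.*

*(b) If $x\in\mathfrak u$ and $(h^kx)_{k\ge0}$ is bounded both $p$-adically and $q$-adically, then $x\in\mathfrak u^S$.*

*Proof.* Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. Since $S$ is a torus acting trivially on $\mathfrak u/\mathfrak f$, we have $\mathfrak u=\mathfrak f+\mathfrak u^S$. Since $S$ also fixes $T$, we can write
$$\gamma_i=n_ic_i,\qquad n_i\in F(\mathbb Q),\quad c_i\in H(\mathbb Q)\text{ fixed by }S.$$

*Step 1: choice of $h$.* Let $L$ be a Galois number field splitting $S$. Choose distinct primes $p,q\notin\Sigma\cup\Sigma_\Gamma$ that split completely in $L$. Take them so large that all $n_i$ lie in $N_p$ and $N_q$, and that the projections of $\mathfrak f\otimes L$ onto its $S$-weight spaces, written in a basis of $\Lambda$, are integral above $p$ and $q$.

Choose primes $\mathfrak p\mid p$ and $\mathfrak q\mid q$ of $L$. As the class group is finite, there are $m\ge1$ and $\tau\in L^*$ with $(\tau)=\mathfrak p^m\mathfrak q^{-m}$. Choose a cocharacter $\lambda$ of $S$ with $\langle\chi,\lambda\rangle\ne0$ for every nontrivial weight $\chi$ of $S$ on $\mathfrak u$. Put
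$$h=\prod_{\sigma\in\operatorname{Gal}(L/\mathbb Q)}\sigma(\lambda(\tau))\in S(\mathbb Q).$$
For each character $\chi$, the number $\chi(h)=\prod_\sigma\sigma(\tau)^{\langle\chi,\sigma\lambda\rangle}$ is a unit away from $p$ and $q$. No $\sigma\neq1$ fixes $\mathfrak p$ or $\mathfrak q$, so
$$v_{\mathfrak p}(\chi(h))=m\langle\chi,\lambda\rangle=-v_{\mathfrak q}(\chi(h)).$$
For a nontrivial weight, one of these valuations is negative. This proves (b) for $h$ and for all its positive powers.

*Step 2: the other primes.* Consider the condition
$$h(\gamma_i)\gamma_i^{-1}\in N_\ell\quad\text{for all }i.\tag{3}$$
Since $\Gamma$ normalises $N_\ell$, it implies $h(\Gamma)\subset N_\ell\Gamma$. Then $h(N)\subset N_\ell\Gamma\cap F(\mathbb Q_\ell)=N_\ell$, so $h(N_\ell)\subset N_\ell$. Consequently (3) is inherited by positive powers of $h$.

Condition (3) holds for almost all $\ell$ by (L3). For each remaining $\ell\ne p,q$ we have $h^{k!}\to1$ in $S(\mathbb Q_\ell)$, because all $\chi(h)$ are units above $\ell$. As $N_\ell$ is open, we may replace $h$ by a positive power and assume (3) for all $\ell\ne p,q$.

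*Step 3: indices in $N$.* By Step 2, (L1) and (L2),
$$[N:N\cap\Gamma_k]=\prod_{\ell\in\{p,q\}}\Big[N_\ell:\bigcap_{j=0}^kh^{-j}N_\ell\Big].$$
The logarithm carries Haar measure to additive Haar measure, so these indices can be computed in $\Lambda\otimes\mathbb Z_\ell$. By the choice of $p$ and $q$, this module has a basis of eigenvectors of $h$. The factor at $\ell$ is therefore $\prod_\theta\max(1,|\theta|_\ell)^k$, where $\theta$ runs over the eigenvalues with multiplicity. Thus $[N:N\cap\Gamma_k]=d^k$ for an integer $d=p^aq^b$.

*Step 4: indices in $\Gamma$.* By (L2), choose $\nu_i\in N$ so close to $n_i^{-1}$ at $p$ and $q$ that $h(\nu_in_i)$ lies in $N_p$ and in $N_q$. We have
$$h(\nu_i\gamma_i)\gamma_i^{-1}=h(\nu_in_i)\,n_i^{-1}=h(\nu_i)\cdot h(\gamma_i)\gamma_i^{-1}.$$
The middle expression lies in $N_p$ and $N_q$. The last lies in $N_\ell$ for all other $\ell$. By (L1), $\nu_i\gamma_i\in\Gamma_1$.

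Hence $N\Gamma_1=\Gamma$ and $[\Gamma:\Gamma_1]=d$. Now $\Gamma_k$ is the stabiliser of a word of length $k$ on $d$ letters, so $[\Gamma:\Gamma_k]\le d^k$. Step 3 gives the reverse inequality. ∎

## 4. Proof of Theorem A

The implication (2)⇒(1) is clear.

**(1)⇒(3).** Let $f:\Gamma'\to\Gamma$ have trivial core. We first show that $f$ is injective. Otherwise $K=N\cap\ker f\ne1$, by statement (2) of §2. The Zariski closure of $K$ is normalised by $\Gamma'$, hence by $H$. The finitely many $\Gamma$-conjugates of $K$ are all dense in this closure, so their intersection is nontrivial by (Mal). This intersection lies in the core, a contradiction.

So $f$ extends to an automorphism $\alpha$ of $H$. Suppose some root of unity is an eigenvalue of $\alpha$ on $\mathfrak z$. Then a nonzero $x\in\mathfrak z$ has a finite $\alpha$-orbit. For a suitable $m\geq1$, the elements $\exp(m\alpha^jx)$ generate a nontrivial central $f$-invariant subgroup of $\Gamma'$. This is impossible. Lemma 2 with $Y=\mathfrak z_{\mathbb C}$ now gives (3).

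**(3)⇒(2).** Let $S$ be a maximal torus of $A$ defined over $\mathbb Q$. The cocharacter of the given grading is conjugate into $S$, and $A$ preserves $\mathfrak z$. Hence $\mathfrak z^S=0$.

Apply Proposition 3 with $\Sigma=\Sigma_\Gamma$. By (a), the virtual endomorphism $h:\Gamma_1\to\Gamma$ defines an action on $d=p^aq^b$ letters that is transitive on every level.

Suppose its core $K$ is nontrivial. Then $\log(K\cap N)$ spans a nonzero $H$-stable subspace $Y\subset\mathfrak f$. For $x\in\log(K\cap N)$, all $h^kx$ lie in $\log N$. By (L3) and (b), $Y\subset\mathfrak f^S$. Since $S\supset\operatorname{Ad}T$, the torus $T$ acts trivially on $Y$. The unipotent group $U$ fixes a nonzero vector of $Y$, and this vector lies in $\mathfrak z^S=0$. This contradiction shows that the action is faithful.

**Free actions.** Given a free self-similar action of a group in $\mathcal S$, fix a letter $x$ and put $f(g)=g|_x$ on its stabiliser. Elements of $\ker f$ and periodic points of $f$ fix $x^\omega$, so they are trivial. Restrict $f$ to a virtual endomorphism of a connected subgroup $\Gamma$ of finite index, and take $\alpha$ and $k$ as in Lemma 2. We show that $H=F$.

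By (Mal), $\alpha^k$ fixes no nonzero vector of $\mathfrak f$. Induction along the lower central series then shows that $v\mapsto v^{-1}\alpha^k(v)$ is onto $F(\mathbb Q)$. So for each $\gamma\in\Gamma$ there is $n\in F(\mathbb Q)$ such that $\alpha^k$ fixes $n\gamma$.

Choose $e\geq1$ with $n^e\in N$, and let $N'$ be generated by $N$ and the $\Gamma$-conjugates of $n$. The $e$-th powers of these generators lie in $N$. So the subgroup induced by $N$ in the $i$-th lower central quotient of $N'$ contains all $e^i$-th powers. These quotients have finite Prüfer rank, hence $[N':N]<\infty$.

Thus $[N'\Gamma:\Gamma]<\infty$, and some positive power of $n\gamma$ lies in the domain of $f^k$. That power is periodic, so it is trivial. Therefore $\gamma$ has finite order modulo $N$. It follows that $\Gamma/N$ is finite, and $H=F$. ∎

## 5. Proof of Theorem B

**(1)⇒(2).** Suppose a nonzero $x\in\mathfrak d$ has a finite orbit $\Omega$. Since $\mathcal M\supset\operatorname{Ad}\Gamma$, each point of $\Omega$ is fixed by a subgroup of finite index. So $\Omega\subset\mathfrak z$.

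Given finitely many virtual endomorphisms $f_i:\Gamma_i\to\Gamma$, choose $m\geq1$ with $\exp(m\Omega)\subset\bigcap[\Gamma_i,\Gamma_i]$. This set generates a nontrivial central subgroup invariant under every $f_i$. Hence no finite family has trivial core.

For the other implications, let $B\subset\mathfrak d$ be the set of $x$ such that $\varphi_*x$ has degree zero for all $R$, $\varphi$ and admissible gradings as in (3). It is an $\mathcal M$-stable $\mathbb Q$-subspace. Condition (3) says that $B\cap\mathfrak z=0$.

This is equivalent to $B=0$. Indeed, taking $R=\Gamma$, $\varphi=\mathrm{id}$ and the cocharacters of $\operatorname{Ad}T$ shows that $T$ acts trivially on $B$. If $B\neq0$, then $U$ fixes a nonzero vector of $B$, and this vector lies in $\mathfrak z$.

**(2)⇒(3).** We claim that *every nonzero eigenvalue of any $f_*\in\mathcal M$ on $B$ is a root of unity.*

The images $I_n$ of the iterates $f^n$ form a decreasing sequence of finitely generated groups. Choose $n$ with $\mu(I_{n+1})=\mu(I_n)$. By (Min), $f$ restricts to a virtual endomorphism of $I_n$ with finite kernel. Let $R\subset I_n$ be torsion-free, connected and of finite index. Then $f$ restricts to an injective virtual endomorphism $g$ of $R$, whose image has finite index.

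Let $\iota:R\to\Gamma$ be the inclusion and put $\varphi=f^n:\Gamma\dashrightarrow R$. On subgroups of finite index we have
$$\varphi\iota=g^n,\qquad\iota\varphi=f^n,\qquad g\varphi=\varphi f.$$
So $\rho=g^{-n}\varphi$ makes $R$ a virtual retract.

The space $Y=\varphi_*(B)_{\mathbb C}$ is stable under $g_*$. It is also stable under the image of $\varphi$, hence under $H_R$. By the definition of $B$, it has degree zero in every admissible grading for $R$. By Lemma 2, all eigenvalues of $g_*$ on $Y$ are roots of unity.

If $0\neq x\in B_{\mathbb C}$ and $f_*x=\theta x$ with $\theta\ne0$, then $\iota_*\varphi_*x=\theta^nx\ne0$. So $\varphi_*x\in Y$ is a $\theta$-eigenvector of $g_*$. This proves the claim.

Now suppose $B\ne0$, and let $W\subset B$ be a minimal nonzero $\mathcal M$-stable subspace. We use Burnside's trace argument. The $\mathbb Q$-algebra spanned by $\mathcal M|_W$ has a faithful simple module, so it is simple. Its trace form $(a,b)\mapsto\operatorname{tr}_W(ab)$ is therefore nondegenerate. Choose a basis $b_1,\dots,b_s$ of this algebra in $\mathcal M|_W$. An element $a\in\mathcal M|_W$ is determined by the numbers $\operatorname{tr}_W(ab_j)$. By the claim, these are integers of absolute value at most $\dim W$. So $\mathcal M|_W$ is finite, and (2) fails.

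**(3)⇒(1).** We have $B=0$. For a connected $R$, a vector fixed by all $\mathbb Q$-tori of $A_R$ is fixed by all its complex tori. This follows from (Tor) and the conjugacy of maximal tori. So there are at most $\dim\mathfrak d$ triples $(R_i,\varphi_i,S_i)$, with $R_i$ a connected virtual retract, $\varphi_i:\Gamma\dashrightarrow R_i$, and $S_i\subset A_{R_i}$ a $\mathbb Q$-torus, such that
$$\bigcap_i\varphi_{i*}^{-1}\big(\mathfrak d_{R_i}^{S_i}\big)=0.\tag{4}$$

Apply Proposition 3 to $R_i$ and $S_i$, with $\Sigma=\Sigma_\Gamma$, to obtain $h_i,p_i,q_i$. Choose also finitely many surjections $\theta_j:\Gamma\to\mathbb Z$ generating $\operatorname{Hom}(\Gamma,\mathbb Z)$, and elements $t_j$ with $\theta_j(t_j)=1$. Let $K$ be the core of the finite family
$$\iota_i\varphi_i,\qquad\iota_ih_i\rho_i,\qquad g\mapsto t_j^{\theta_j(g)/2}\ \text{ on }\theta_j^{-1}(2\mathbb Z).$$

Let $e$ be the exponent of the torsion subgroup of $\Gamma/N$, and let $g=\exp x\in K\cap D$. The element $g$ lies in the domain of $\psi=(\iota_ih_i\rho_i)^k\iota_i\varphi_i$. For some $m\ge1$ we have $\psi(g)^m=\exp(m\psi_*x)\in N$. Hence $\psi(g)^e\in N$, and
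$$e\,\iota_{i*}h_i^k\varphi_{i*}x=e\,\psi_*x\in\log N\qquad(k\ge0).$$
The map $\iota_{i*}$ is injective. So by (L3), the sequence $(h_i^k\varphi_{i*}x)_k$ is bounded at $p_i$ and $q_i$. Proposition 3(b) and (4) give $x=0$. Thus $K\cap D=1$.

Each subgroup $\theta_j(K)\subset\mathbb Z$ is stable under division by 2, so it is zero. Every element of $K$ therefore has a positive power in $K\cap[\Gamma,\Gamma]=1$. Since $N$ is torsion-free, $K\cap N=1$. By statement (2) of §2, $K=1$. ∎

## 6. Proofs of Theorems C and D

### A rigid Lie algebra

Let $\mathfrak a$ be the Dixmier–Lister algebra over $\mathbb Q$. It has basis $e_1,\dots,e_8$ and nonzero brackets
$$\begin{gathered}[e_1,e_2]=e_5,\quad[e_1,e_3]=e_6,\quad[e_1,e_4]=e_7,\quad[e_1,e_5]=-e_8,\quad[e_2,e_3]=e_8,\\ [e_2,e_4]=e_6,\quad[e_2,e_6]=-e_7,\quad[e_3,e_4]=-e_5,\quad[e_3,e_5]=-e_7,\quad[e_4,e_6]=-e_8.\end{gathered}$$
Its lower central series has $\mathfrak a^2=\langle e_5,\dots,e_8\rangle$, $\mathfrak a^3=\langle e_7,e_8\rangle$ and $\mathfrak a^4=0$. We need four properties.

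**(D1)** *The set $\Omega=\{0\}\cup\operatorname{Aut}(\mathfrak a)e_8$ is finite.*

By [DL], every derivation maps $\mathfrak a$ into $\mathfrak a^2$. So the identity component of the automorphism group acts trivially on $\mathfrak a/\mathfrak a^2$, hence on $\mathfrak a^3$.

**(D2)** *A rational endomorphism $\varphi$ that is not an automorphism kills $\mathfrak a^3$.*

Modulo $\mathfrak a^3$, the bracket is given by the forms $e_1^*\wedge e_2^*-e_3^*\wedge e_4^*$ and $e_1^*\wedge e_3^*+e_2^*\wedge e_4^*$. Their combination with coefficients $a,b$ has Pfaffian $-a^2-b^2$. So every nonzero rational combination is nondegenerate, and $[v,\mathfrak a]+\mathfrak a^3=\mathfrak a^2$ for all $v\notin\mathfrak a^2$. Some such $v$ has $\varphi(v)\in\mathfrak a^2$. Then $\varphi(\mathfrak a^2)\subset\mathfrak a^3$, and $\varphi(\mathfrak a^3)=0$. (A similar dichotomy, due to Bludov and Gusev, is used in [BSa].)

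**(D3)** *The space $\mathfrak a/\mathfrak a^2$ has a $\mathbb Q(i)$-structure $J$ with $[v,Jv]\in\mathfrak a^3$ for all $v$.*

Take $Je_1=e_4$, $Je_3=e_2$ and $J^2=-1$. Both forms above vanish on $(v,Jv)$.

**(D4)** *The algebra $\mathfrak a$ embeds in a finite-dimensional graded rational Lie algebra $\mathfrak b=\mathfrak b_1\oplus\mathfrak b_2\oplus\mathfrak b_3$.*

This is Birkhoff's embedding. The algebra $\mathfrak a$ acts faithfully on $\mathcal U(\mathfrak a)/I^4$, where $I$ is the augmentation ideal. It acts by strictly block triangular matrices with four blocks, and we let $\mathfrak b$ be the algebra of all such matrices.

### The construction

Add variables to make the equations of $V$ have degree at most 2, and homogenise. This gives rational vector spaces $E,E'$, a linear form $\varepsilon$ on $E$ and a symmetric bilinear map $s:E\times E\to E'$. The system $V$ has a rational solution if and only if some $e\in E$ satisfies
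$$\varepsilon(e)=1,\qquad s(e,e)=0.\tag{5}$$

Put $\mathfrak c=(S^2\mathfrak b_1\otimes\Lambda^2E)\oplus(\Lambda^2\mathfrak b_1\otimes E')$. Define an alternating bilinear map $c$ on $\mathfrak b_1\otimes E$, with values in $\mathfrak c$, by
$$c(x\otimes e,\,y\otimes e')=\big(xy\otimes(e\wedge e'),\ (x\wedge y)\otimes s(e,e')\big).$$
Let
$$\mathfrak w=(\mathfrak b_1\otimes E)\oplus(\mathfrak b_2\oplus\mathfrak c)\oplus\mathfrak b_3,$$
with the three summands in degrees $1,2,3$. Let $\pi:\mathfrak w\to\mathfrak b$ be $1\otimes\varepsilon$ in degree 1, zero on $\mathfrak c$, and the identity on $\mathfrak b_2\oplus\mathfrak b_3$. Define
$$[Y,Z]=[\pi Y,\pi Z]_{\mathfrak b}+c(Y_1,Z_1),$$
where $Y_1,Z_1$ are the components of degree 1. Double brackets are computed entirely in $\mathfrak b$, so the Jacobi identity holds. Thus $\mathfrak w$ is a graded Lie algebra.

Put $\mathfrak n_V=\mathfrak a\times\mathfrak w$, and let $\Gamma_V$ be any lattice with Malcev algebra $\mathfrak n_V$. It has class 3. The construction is effective, as is the Malcev correspondence.

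### If $V$ has a rational solution

Let $e$ satisfy (5). The map that sends $x\in\mathfrak b_1$ to $x\otimes e$ and fixes $\mathfrak b_2\oplus\mathfrak b_3$ embeds $\mathfrak b$ in $\mathfrak w$. This gives an embedding $j:\mathfrak a\to\mathfrak w$. Let $\delta_t$ multiply the degree-$k$ part of $\mathfrak w$ by $t^k$. Consider the endomorphisms
$$f_1(a,w)=(0,\delta_tj(a)),\qquad f_2(a,w)=(0,\delta_tw)$$
of $\mathfrak n_V$. Their kernels intersect trivially. They define virtual endomorphisms of $\Gamma_V$, with domains $\Gamma_i=\Gamma_V\cap f_i^{-1}\Gamma_V$.

Fix a left-invariant Riemannian metric on the real Lie group, and let $\|g\|$ be the distance from $1$ to $g$. For small rational $t>0$, both $f_i$ are $\frac12$-Lipschitz. A nontrivial element of the core with minimal $\|g\|$ would be killed by both $f_i$. So the core is trivial.

By formula (1), the states satisfy $\|g|_x\|\le\frac12\|g\|+C$ for a constant $C$. The iterated states of $g$ thus lie in a bounded, hence finite, subset of $\Gamma_V$. So $\Gamma_V$ is an automaton group.

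Now view $f_1\times f_2:\Gamma_1\times\Gamma_2\to\Gamma_V^2$ as a virtual endomorphism of $\Gamma_V\wr C_2$. Its core is invariant under the swap, so the two projections of the core coincide. This common projection lies in the core of $(f_1,f_2)$, which is trivial. So $\Gamma_V\wr C_2$ is transitive self-similar.

### If $V$ has no rational solution

We first show that *if $Y,Z\in\mathfrak b_1\otimes E$ and $c(Y,Z)=0$, then $y=\pi Y$ and $z=\pi Z$ are linearly dependent.*

View $Y$ and $Z$ as linear maps $\mathfrak b_1^*\to E$. The vanishing of the first component of $c(Y,Z)$ says that $Y(\xi)\wedge Z(\xi)=0$ for all $\xi$. Contracting with $\varepsilon$ gives the polynomial identity
$$y(\xi)Z(\xi)=z(\xi)Y(\xi).$$
If $y,z$ were independent, unique factorisation would give $Y=y\otimes e$ and $Z=z\otimes e$ with $\varepsilon(e)=1$. The second component of $c(Y,Z)$ would then give $s(e,e)=0$. This would solve (5), which is impossible.

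Next, *every homomorphism $\varphi:\mathfrak a\to\mathfrak w$ kills $\mathfrak a^3$.*

Let $\varphi_1:\mathfrak a/\mathfrak a^2\to\mathfrak b_1\otimes E$ be its component of degree 1, and put $\kappa=\pi\varphi_1$. Since $\varphi(\mathfrak a^3)$ has degree 3, (D3) gives $c(\varphi_1v,\varphi_1Jv)=0$. So $\kappa v$ and $\kappa Jv$ are dependent. In other words, $\ker\kappa$ meets every $\mathbb Q(i)$-line nontrivially.

No rational subspace of dimension at most 2 has this property. Such a subspace either lies in one $\mathbb Q(i)$-line and misses the others, or equals $\mathbb Qv+\mathbb Qw$ for a $\mathbb Q(i)$-basis $v,w$ and misses the line through $v+Jw$. Hence $\kappa$ has rank at most 1, and
$$\varphi[[v,v'],v'']=[[\kappa v,\kappa v'],\kappa v'']=0.$$

Together with (D2), this shows that every endomorphism of $\mathfrak n_V$ maps the finite set $\Omega$ into itself.

Likewise, every endomorphism of $\mathfrak n_V\times\mathfrak n_V$ maps $\Omega\times\Omega$ into itself. To see this, note that a homomorphism $\mathfrak a\times\mathfrak a\to\mathfrak a$ consists of two endomorphisms with commuting images, so at most one of them is an automorphism.

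By Theorem B, neither $\Gamma_V$ nor $\Gamma_V^2$ is self-similar. By commensurability, neither is $\Gamma_V\wr C_2$.

### The converse reduction

Let $\Gamma$ be FGTF nilpotent, with Malcev algebra $\mathfrak n$ of dimension $m$. We claim that $\Gamma$ is self-similar if and only if there are rational linear maps $P_i,\varphi_i,\partial_i$ of $\mathfrak n$, for $1\le i\le m$, such that:

- $P_i=P_i^2$ and $\varphi_i=P_i\varphi_i$ are Lie algebra endomorphisms;
- $\partial_i=P_i\partial_iP_i$ is semisimple and restricts to a derivation of $P_i\mathfrak n$;
- $[\mathfrak n,\mathfrak n]\cap\bigcap_i\ker(\partial_i\varphi_i)=0$.

If $\Gamma$ is self-similar, take the triples in (4). Let $\partial_i$ be a rational element of $\operatorname{Lie}S_i$ on which no nonzero weight vanishes, extended by zero on the kernel of the retraction. Pad the list with zero maps.

Conversely, choose a homomorphism to $\mathbb Z$ from the additive group generated by the eigenvalues of $\partial_i$ that is nonzero on each nonzero eigenvalue. It defines a grading of $(P_i\mathfrak n)_{\mathbb C}$ whose degree-zero part is the kernel of $\partial_i$. So the Corollary applies, and the claim follows.

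The three conditions define a constructible set over $\mathbb Q$, computable from the structure constants of $\mathfrak n$. Products, sums of squares and extra variables for inequations turn the existence of a rational point in this set into the solvability of one polynomial equation. This proves Theorem C. ∎

### Proof of Theorem D

For a finite product $K$ of number fields, put $E=\operatorname{Hom}_{\mathbb Q}(K,\mathbb Q)$ and $E'=\operatorname{Hom}_{\mathbb Q}(K\otimes K,\mathbb Q)$. Let $\varepsilon(e)=e(1)$, and define the symmetric map $s$ by
$$s(e,e)(a\otimes b)=e(a)e(b)-e(1)e(ab).$$
The solutions of (5) are the algebra homomorphisms $K\to\mathbb Q$. The resulting Lie algebra $\mathfrak n_K$ is functorial for isomorphisms of $K$, and its formation commutes with extension of scalars.

We use a classical failure of the local–global principle. Take
$$K=\mathbb Q\times\mathbb Q\times\mathbb Q(\sqrt{13},\sqrt{17}),\qquad K'=\mathbb Q(\sqrt{13})\times\mathbb Q(\sqrt{17})\times\mathbb Q(\sqrt{221}).$$
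By the proof of Theorem C, every lattice for $\mathfrak n_K$ is an automaton group, and no lattice for $\mathfrak n_{K'}$ is self-similar.

In each completion $\mathbb Q_v$, one of $13,17,221$ is a square. Let $d$ be either of the other two. Then both $K\otimes\mathbb Q_v$ and $K'\otimes\mathbb Q_v$ are isomorphic to $\mathbb Q_v^2\times\big(\mathbb Q_v[t]/(t^2-d)\big)^2$.

Taking $v=\infty$ shows that the two real Lie groups are isomorphic. At the finite places, the isomorphisms preserve maximal orders. They therefore combine to an isomorphism $K\otimes\mathbb A_f\cong K'\otimes\mathbb A_f$, which gives $\mathfrak n_K\otimes\mathbb A_f\cong\mathfrak n_{K'}\otimes\mathbb A_f$. Choose corresponding compact open subgroups of the two adelic groups. By (Ad), their groups of rational points are lattices with isomorphic profinite completions. ∎
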